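\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{condition}{Condition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\bb}{\mathbf b}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\begin{document}
\title{\bf Optimal Stability for an Inverse Stochastic Hyperbolic Problem with Three Unknowns}
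\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
L\"u and Zhang proved that a boundary flux and the terminal displacement determine the initial state and the random force intensity of a stochastic hyperbolic equation, and asked whether this determination is stable. We answer the question under their geometric condition, with a shorter observation time. For bounded adapted coefficients the optimal conditional modulus of continuity is $\delta\exp(C|\log\delta|^{1/2})$ in dimension $n\ge2$ and $\delta\exp(C|\log\delta|^{1/3})$ in dimension one. Unconditional Lipschitz stability holds if the first order coefficients are deterministic or, more generally, satisfy a square Dini condition at the final time. This condition is sharp: without it, Lipschitz stability can fail for every choice of Sobolev norms.
\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification}. Primary 60H15; Secondary 35R30.

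\medskip
\noindent{\bf Key Words}. Inverse stochastic hyperbolic problem, optimal stability, Carleman estimate, martingale differences.

\section{Introduction}

Let $G\subset\R^n$, $n\ge1$, be a bounded domain whose boundary $\Gamma$ is of class $C^2$, with outer unit normal $\nu$. For $T>0$ write $Q=(0,T)\times G$ and $\Sigma=(0,T)\times\Gamma$. Let $B$ be a real $\{\cF_t\}$-Brownian motion on a filtered probability space $(\Omega,\cF,\{\cF_t\},P)$ satisfying the usual conditions. A subscript $\cF$ indicates a space of adapted processes, and $\|\cdot\|$ is the norm of $L^2(\Omega\times G)$. We write $\pa=(\pa_t,\nabla)$ and
\[
H_T=L^2_\cF(\Omega;C([0,T];H^1_0(G)))\cap L^2_\cF(\Omega;C^1([0,T];L^2(G))).
\]
Given a symmetric, uniformly positive definite matrix $(b^{ij})$ with entries in $C^1(\overline G)$, put $\cL z=\sum_{i,j=1}^n(b^{ij}z_{x_i})_{x_j}$ and $|\xi|_b^2=\sum_{i,j=1}^nb^{ij}\xi_i\xi_j$. We study the solution $z\in H_T$ of
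\begin{equation}\label{eq}
\begin{cases}
dz_t-\cL z\,dt=(b_1z_t+b_2\cdot\nabla z+b_3z)\,dt+(b_4z+g)\,dB(t)&\text{in }Q,\\
z=0&\text{on }\Sigma,\\
z(0)=z_0,\quad z_t(0)=z_1&\text{in }G.
\end{cases}
\end{equation}
The adapted coefficients $b_i$ are known. The unknowns are $(z_0,z_1)\in L^2(\Omega,\cF_0,P;H_0^1(G)\times L^2(G))$ and $g\in L^2_\cF(0,T;L^2(G))$. One observes $z(T)$, and $\pa_\nu z$ on a part $\Gamma_0$ of the boundary. The sizes of the data and of the unknowns are measured by
\begin{align*}
D=D(z)&=\Big(\|\nabla z(T)\|^2+\E\int_0^T\!\!\int_{\Gamma_0}|\pa_\nu z|^2d\Gamma dt\Big)^{1/2},\\
N_\alpha&=\Big(\|\nabla z_0\|^2+\|z_1\|^2+\int_0^T(T-t)^{2\alpha}\|g\|^2dt\Big)^{1/2},\qquad 0\le\alpha\le1 .
\end{align*}

L\"u and Zhang \cite{LZ} proved, under a convexity condition and for suitable $T$, that $D=0$ forces $z_0=z_1=0$ and $g=0$. They also obtained $N_{1/2}\le CD$ for those solutions with $z(T)=0$. For general data they left open the following question \cite[Remark 2.4]{LZ}: {\it do the three unknowns depend continuously on the data, in some Hilbert space norms?}

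For deterministic wave equations, Carleman estimates give Lipschitz stability for sources whose unknown factor depends only on $x$; see for instance \cite{IY}. For stochastic wave equations, Carleman estimates go back to Zhang \cite{Z}. They were applied to state observation in \cite{L} and to the determination of two sources in \cite{Y}; the book \cite{LW} surveys the subject. Liao and L\"u \cite{LL} recently proved local uniqueness for the solution and the source together. The closest stability result we know is due to Wu, Zhu, Zhou and Wang \cite{W}, who treat a full discretization of \eqref{eq} with $n=1$ under an a priori bound. In their Carleman estimate the squares of the unknowns are bounded by the first power of the norm of $z(T)$. This corresponds to the estimate $N_{1/2}\le CD^{1/2}N_0^{1/2}$, which is also what one gets by keeping the terminal term in the argument of \cite{LZ}.

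The obstacle to going further is that this terminal term is a product of the observed $\nabla z(T)$ and the unobserved $z_t(T)$. Noise that enters just before $T$ can make $z_t(T)$ large while hardly changing the data. We deal with this by splitting $z$ into martingale differences along times that approach $T$ geometrically, and estimating each piece on its own time scale. Random coefficients couple the pieces, and we determine the resulting loss. To show that the loss is unavoidable, we construct cascades in which late noise, acting through the coefficients, erases earlier waves.

Section 2 contains the statements and Section 3 the preliminary estimates. Stability is proved in Section 4, and its optimality in Section 5.

\section{Statement of the main results}

We keep the geometric hypothesis of \cite{LZ}, which comes from \cite{FYZ}.

\begin{condition}\label{c1}
There are $d\in C^2(\overline G)$, with $\nabla d\neq0$ on $\overline G$, and $\mu_0>0$ such that
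\begin{equation}\label{Hd}
H_d(\xi):=\sum_{i,j,i',j'}\Big[2b^{ij'}(b^{i'j}d_{x_{i'}})_{x_{j'}}-b^{ij}_{x_{j'}}b^{i'j'}d_{x_{i'}}\Big]\xi_i\xi_j\ge\mu_0|\xi|_b^2\quad\text{on }\overline G\times\R^n .
\end{equation}
\end{condition}

Set
\[
\Gamma_0=\Big\{x\in\Gamma:\sum_{i,j}b^{ij}d_{x_i}\nu_j>0\Big\},\qquad
T_0=\frac2{\mu_0}\max_{\overline G}|\nabla d|_b,\qquad
\kappa=\begin{cases}1,&n\ge2,\\2,&n=1.\end{cases}
\]
We write $\bb=(b_1,b_2)$ and assume
\begin{equation}\label{coef}
\bb\in L^\infty_\cF(0,T;L^\infty(G;\R^{1+n})),\quad b_3\in L^\infty_\cF(0,T;L^{p_0}(G)),\quad b_4\in L^\infty_\cF(0,T;L^\infty(G)),
\end{equation}
where $p_0\ge\max\{n,2\}$, and $p_0>2$ if $n=2$. For $n\ge3$ this is the class of \cite{LZ}. For $n\le2$ we exclude the value $p_0=n$ written there, because $b_3$ has to map $H_0^1(G)$ into $L^2(G)$. Positive constants $C,c$ may depend on $G$, $T$, $d$ and the coefficients, but not on the unknowns or on $\alpha$.

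The conditional modulus of continuity of the inverse problem is
\[
\varpi(\delta)=\sup\{N_1:\ N_0\le1,\ D\le\delta\}.
\]

\begin{theorem}\label{t1}
Assume Condition \ref{c1}, \eqref{coef} and $T>T_0$. Then every solution of \eqref{eq} satisfies
\begin{equation}\label{holder}
N_\alpha\le\exp\big(C(1-\alpha)^{-1/\kappa}\big)\,D^\alpha N_0^{1-\alpha}\qquad\text{for all }\alpha\in(0,1).
\end{equation}
Consequently $\varpi(\delta)\le\delta\exp\big(C|\log\delta|^{1/(1+\kappa)}\big)$ for small $\delta>0$.
\end{theorem}

The endpoint $\alpha=1$ depends on how well $\bb$ can be predicted near the final time.

\begin{condition}\label{c2}
There is a bounded nondecreasing $\eta:(0,T]\to[0,\infty)$ with $\int_0^T\eta(\tau)^2\,d\tau/\tau<\infty$ such that, for every $\tau\in(0,T]$,
\[
|\bb-\E(\bb\,|\,\cF_{T-\tau})|\le\eta(\tau)\quad\text{a.e. in }(T-\tau,T)\times G\times\Omega .
\]
\end{condition}

Every deterministic $\bb$ satisfies this condition. So does a random $\bb$ with $|\bb(t)-\bb(T)|\le C|\log(T-t)|^{-s}$ near $T$, uniformly in $(x,\omega)$, for some $s>1/2$.

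\begin{theorem}\label{t2}
In addition to the hypotheses of Theorem \ref{t1}, assume Condition \ref{c2}, and assume that $p_0>n$ or that $b_3$ is deterministic. Then every solution of \eqref{eq} satisfies
\begin{equation}\label{lip}
\|\nabla z_0\|^2+\|z_1\|^2+\int_0^T(T-t)^2\|g\|^2dt\le C\Big(\|\nabla z(T)\|^2+\E\int_0^T\!\!\int_{\Gamma_0}|\pa_\nu z|^2d\Gamma dt\Big).
\end{equation}
\end{theorem}

Both theorems are optimal already for the Laplacian, even if the whole boundary is observed.

\begin{theorem}\label{t3}
Let $G$ and $T>0$ be arbitrary, $\cL=\Delta$ and $b_3=b_4=0$.

\smallskip
{\rm 1)} Let $\eta:(0,T]\to(0,1]$ be nondecreasing with $\int_0^T\eta(\tau)^2d\tau/\tau=\infty$. There are an adapted $\bb$ with $|\bb(t)|\le\eta(T-t)$, a time $t_*<T$, a nonzero $\phi\in C_0^\infty(G)$ and sources $g_m$ with the following properties. On $(0,t_*)$ one has $g_m=h_m(t,\omega)\phi(x)$ with $\E\int_0^{t_*}h_m^2dt=1$. The solutions $z_m$ with zero initial data vanish near $\Gamma$, and
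\[
z_m(T)\to0\quad\text{in }L^2(\Omega;H^s(G))\quad\text{for every }s .
\]

{\rm 2)} There is an adapted $\bb$ with $|\bb|\le1$ such that, for any $\Gamma_0\subset\Gamma$ and all small $\delta>0$,
\[
\varpi(\delta)\ge\delta\exp\big(c|\log\delta|^{1/(1+\kappa)}\big).
\]
\end{theorem}

\begin{remark}\rm
Theorem \ref{t2} answers the question of \cite{LZ} affirmatively for the coefficients it covers. For the full class \eqref{coef}, Theorem \ref{t3} shows that the inverse map can be unbounded, whichever Sobolev norms in $x$ are used for the data and for $g$, and whichever positive continuous weight on $[0,T)$ is used. Theorem \ref{t1} is then the optimal substitute.
\end{remark}

\begin{remark}\rm
The weights and exponents cannot be improved even when all $b_i$ vanish. Take $z_0=z_1=0$ and $g=\tau^{-1/2}\mathbf 1_{(T-\tau,T)}(t)\phi(x)$, where $\phi$ is a normalized Dirichlet eigenfunction of $\cL$. Then $N_0=1$, $N_\alpha\ge c\tau^\alpha$ and $D\le C\tau$. Letting $\tau\to0$ shows that the exponent of $D$ in \eqref{holder} cannot be raised, and that the power of $T-t$ in \eqref{lip} cannot be lowered.
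\end{remark}

\begin{remark}\rm
In \cite{LZ} it is required that $\frac{\mu_0}{8c_1+c_0}|\nabla d|_b^2>4c_1^2T^2>|\nabla d|_b^2$ for some $c_0,c_1>0$. This forces $c_1<\mu_0/8$, hence $T>2T_0$. Thus Theorem \ref{t1} also extends their uniqueness theorem to all $T>T_0$. (For $n=1$ and quadratic $d$, this range appears in \cite{W}.) The factor $2$ in the definition of $T_0$ cannot be lowered. Indeed, for $G=(0,1)$, $\cL=\pa_x^2$ and $d=(x+a)^2$ with $a>0$, we have $\Gamma_0=\{1\}$ and $T_0=1+a$. If $T<1$, any free wave with $z(T)=0$ and $z_t(T)\in C_0^\infty(0,1-T)$ has $D=0$.
\end{remark}

\section{Some preliminaries}

For $f,\varsigma\in L^2_\cF(0,T;L^2(G))$ we consider solutions $y\in H_T$ of
\begin{equation}\label{y}
dy_t-\cL y\,dt=f\,dt+\varsigma\,dB(t).
\end{equation}
We use the standard energy and hidden regularity estimates; see \cite{LLT} for $\varsigma=0$, and \cite{Z} and \cite[Section 3]{LZ} for the stochastic term.

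\begin{lemma}\label{energy}
Solutions of \eqref{y} satisfy
\[
\sup_t\|\pa y(t)\|+|\pa_\nu y|_{L^2(\Omega\times\Sigma)}\le C\Big[\|\pa y(0)\|+\int_0^T\|f\|dt+\Big(\int_0^T\|\varsigma\|^2dt\Big)^{1/2}\Big].
\]
The same constant serves on all subintervals of $[0,T]$. If $\varsigma=0$, the estimate holds pathwise and in both time directions.
\end{lemma}

By Gronwall's inequality, solutions of \eqref{eq} therefore satisfy
\begin{equation}\label{direct}
\sup_t\|\pa z(t)\|+D\le C_0N_0 .
\end{equation}

Until the end of Section 4 we assume Condition \ref{c1} and $T>T_0$. Choose $c_1<\mu_0/4$ with $2c_1T>\max|\nabla d|_b$, and put
\[
\psi=d(x)-c_1(T-t)^2,\qquad\varphi=e^{\gamma\psi},\qquad\theta=e^{\la\varphi}\ge1 .
\]
The number $\gamma$ is fixed in the next proof. Constants never depend on $\la$. Define
\begin{align*}
\cE_y(t)&=\|\theta\,\pa y(t)\|^2+\la^2\|\theta y(t)\|^2,\\
I(y)&=\la\cE_y(0)+\la\int_0^T\big[(T-t)\|\theta\varsigma\|^2+\cE_y\big]dt+\la^\kappa\int_{T-1/\la}^T\cE_y\,dt .
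\end{align*}
The next estimate is a variant of \cite[Theorem 4.1]{LZ}. The idea of recovering $\varsigma$ from the It\^o correction, by means of a weight increasing in time, is taken from there. The convexification $e^{\gamma\psi}$ is classical \cite{H}. We give the proof because we need the terminal term, the range $T>T_0$, and the factor $\la^2$ when $n=1$.

\begin{proposition}\label{carl}
For all large $\la$, solutions of \eqref{y} satisfy
\begin{equation}\label{carl1}
I(y)\le C\int_0^T\|\theta f\|^2dt+C\la\,\E\int_0^T\!\!\int_{\Gamma_0}\theta^2|\pa_\nu y|^2d\Gamma dt+e^{C\la}\|\nabla y(T)\|\,\|y_t(T)\| .
\end{equation}
\end{proposition}

\begin{proof}
Projecting \eqref{y} on finitely many Dirichlet eigenfunctions of $\cL$, and passing to the limit by Lemma \ref{energy}, we may assume that $y$ takes values in a finite dimensional subspace of $H^2(G)\cap H^1_0(G)$.

\step1 We begin with a pointwise identity. Put $x_0=t$, $b^{00}=-1$ and $b^{0i}=b^{i0}=0$ for $i\geq1$. For $\xi,\zeta\in\R^{1+n}$ write $(\xi^\sharp)^j=\sum_{i=0}^nb^{ij}\xi_i$ and $\langle\xi,\zeta\rangle=\xi^\sharp\cdot\zeta$. Define $H_\psi$ and $H_\varphi$ as in \eqref{Hd}, with indices running from $0$ to $n$. Let
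\[
\cP=-\pa_t^2+\cL,\qquad v=\theta y,\qquad q=\langle\pa\varphi,\pa\varphi\rangle,\qquad Yv=\langle\pa\varphi,\pa v\rangle .
\]
For a function $\Psi\in C^1(\overline Q)$ to be chosen, set
\[
\varrho=\cP\varphi-\Psi,\qquad\cS v=\cP v+\la^2qv,\qquad\cM v=-\la(2Yv+\Psi v).
\]
Here and below $v_{tt}$ stands for the drift of $v_t$. Then
\begin{equation}\label{split}
-\theta f=\cS v+\cM v-\la\varrho v .
\end{equation}
The product rule and the relation $Yq=H_\varphi(\pa\varphi)$ give
\begin{equation}\label{id}
\begin{split}
\cS v\,\cM v={}&-\la\operatorname{div}_{t,x}V+\la\big[H_\varphi(\pa v)-\varrho\langle\pa v,\pa v\rangle+v\langle\pa\Psi,\pa v\rangle\big]\\
&+\la^3\big[H_\varphi(\pa\varphi)+\varrho q\big]v^2,
\end{split}
\end{equation}
where $V=(2Yv+\Psi v)(\pa v)^\sharp-(\langle\pa v,\pa v\rangle-\la^2qv^2)(\pa\varphi)^\sharp$. The time component of $V$ is
\[
V^0=\varphi_t\big(v_t^2+|\nabla v|_b^2-\la^2qv^2\big)-2v_t\sum_{i,j\ge1}b^{ij}\varphi_{x_i}v_{x_j}-\Psi vv_t .
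\]
In \eqref{id}, $\pa_tV^0$ is computed by the ordinary chain rule. By It\^o's formula,
\begin{equation}\label{ito}
-\E\int_Q\pa_tV^0=\E\int_G\big(V^0(0)-V^0(T)\big)+\E\int_Q\varphi_t\theta^2\varsigma^2 ,
\end{equation}
and $\varphi_t\ge c(T-t)$.

\step2 We now check the signs. Fix $\mu\in(4c_1,\mu_0)$. For $\xi=(\xi_0,\xi')$, Condition \ref{c1} gives
\[
H_\psi(\xi)-\mu\langle\xi,\xi\rangle\ge(\mu-4c_1)\xi_0^2+(\mu_0-\mu)|\xi'|_b^2\ge c_2|\xi|^2
\]
with $c_2>0$. Also $H_\varphi(\xi)=\gamma\varphi[H_\psi(\xi)+2\gamma\langle\pa\psi,\xi\rangle^2]$. With $q_0=\langle\pa\psi,\pa\psi\rangle$ it follows that
\begin{align*}
H_\varphi(\xi)-\mu\gamma\varphi\langle\xi,\xi\rangle&\ge c_2\gamma\varphi|\xi|^2,\\
H_\varphi(\pa\varphi)+\mu\gamma\varphi q&\ge(\gamma\varphi)^3\big[c_2|\nabla d|^2+2\mu q_0+2\gamma q_0^2\big]\ge(\gamma\varphi)^3\Big[c_2|\nabla d|^2-\frac{\mu^2}{2\gamma}\Big].
\end{align*}
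Fix $\gamma$ so that the last bracket is positive on $\overline G$. Then choose $\Psi$ so close, uniformly, to the continuous function $\cP\varphi-\mu\gamma\varphi$ that both expressions remain strictly positive with $\varrho$ in place of $\mu\gamma\varphi$. For large $\la$, the terms after the divergence in \eqref{id} are at least $c(\la|\pa v|^2+\la^3v^2)$.

At $t=0$ we have $\varphi_t>|\nabla\varphi|_b$, so $q<0$ and $V^0\ge c(|\pa v|^2+\la^2v^2)$ for large $\la$. At $t=T$ we have $\varphi_t=0$, so $v_t=\theta y_t$ and $|V^0|\le C(|\nabla v|+|v|)|v_t|$. On $\Sigma$ the normal component of $V$ equals $|\nu|_b^2|\pa_\nu v|^2\sum_{i,j\ge1}b^{ij}\varphi_{x_i}\nu_j$, which is nonpositive outside $\Gamma_0$. Finally, \eqref{split} gives $\cS v\,\cM v+\frac12|\cM v|^2\le\theta^2f^2+C\la^2v^2$.

Let $\mathcal R$ denote the right side of \eqref{carl1}. Integrating \eqref{id} and using \eqref{ito}, we obtain
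\begin{equation}\label{carl2}
\la\cE_y(0)+\int_0^T\big[\la(T-t)\|\theta\varsigma\|^2+\la\cE_y+\|\cM v\|^2+\|\cS v\|^2\big]dt\le C\mathcal R ,
\end{equation}
where the term $\cS v$ has been added by means of \eqref{split}. This proves \eqref{carl1} for $n\ge2$.

\step3 Let $n=1$. Take a smooth $\chi(t)\in[0,1]$, equal to $1$ near $T$ and to $0$ near $0$, such that $\varphi_t\le\frac14|\nabla\varphi|_b$ on its support. There $q\ge c$ and $2|\nabla v|_b^2\le\frac14v_t^2+C|Yv|^2$. Integration by parts gives
\[
\E\int_Q\chi\big(v_t^2-|\nabla v|_b^2+\la^2qv^2\big)=\E\int_Q(\chi v\,\cS v-\chi'vv_t)+\E\int_G(vv_t)(T).
\]
Add $2\E\int_Q\chi|\nabla v|_b^2$ to both sides, multiply by $\la^2$, and use
\begin{gather*}
\la^2|Yv|^2\le|\cM v|^2+C\la^2v^2,\qquad\la^2|vv_t|\le\la v_t^2+\la^3v^2,\\
\la^2\chi|v\,\cS v|\le\tfrac12\la^4\chi qv^2+C|\cS v|^2 .
\end{gather*}
By \eqref{carl2} we get $\la^2\int_0^T\chi\,\cE_y\,dt\le C\mathcal R$, after enlarging the constant in $e^{C\la}$. This completes the proof.
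\end{proof}

\section{Proof of the stability estimates}

We first remove the terminal velocity from \eqref{carl1} when no new randomness enters after time $T-h$. Near $T$ the drift is measured in $L^1$ in time, which is essential for what follows.

\begin{theorem}\label{block}
Let $\la$ be large and $0<h\le1/\la$. Suppose that, for $t\in(T-h,T)$, $\varsigma(t)=0$ and $f(t)$ is $\cF_{T-h}$-measurable. Then solutions of \eqref{y} satisfy
\[
hI(y)\le Ch\int_0^{T-h/2}\|\theta f\|^2dt+C\Big(\int_{T-h/2}^T\|\theta f\|dt\Big)^2+e^{C\la}D(y)^2,
\]
with constants independent of $h$.
\end{theorem}

\begin{proof}
Put $J=\int_{T-h/2}^T\|\theta f\|dt$. On $(T-h,T)$ solve pathwise the Dirichlet problem
\[
u_{tt}-\cL u=\mathbf 1_{(T-h/2,T)}f,\qquad u(T)=u_t(T)=0 .
\]
The solution is $\cF_{T-h}$-measurable. On this interval $\theta$ is comparable to $\theta(T,\cdot)$, because $\la h\le1$. The function $w=\theta(T,\cdot)u$ satisfies
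\[
|w_{tt}-\cL w|\le C\big(\mathbf 1_{(T-h/2,T)}|\theta f|+\la|\nabla w|+\la^2|w|\big).
\]
Gronwall's inequality for $\big(\E\int_G(w_t^2+|\nabla w|_b^2+\la^2w^2)\big)^{1/2}$ bounds this quantity by $Ce^{C\la h}J\le CJ$. Hence $\int_{T-h}^T\|w_{tt}-\cL w\|dt\le CJ$. Using Lemma \ref{energy} and $w(T)=0$, we find on $(T-h,T)$
\begin{equation}\label{u}
\cE_u\le CJ^2,\qquad\|\theta u\|\le ChJ,\qquad\E\int_{T-h}^T\!\int_\Gamma\theta^2|\pa_\nu u|^2\le CJ^2 .
\end{equation}

Choose a smooth $\chi(t)$ equal to $0$ for $t\le T-h$ and to $1$ for $t\ge T-h/2$, with $|\chi^{(j)}|\le Ch^{-j}$ for $j\le2$. Then $\tilde y=y-\chi u$ is adapted. It has the same diffusion and the same initial and terminal data as $y$, and its drift is
\[
\tilde f=\mathbf 1_{(0,T-h/2)}f-2\chi'u_t-\chi''u .
\]
By \eqref{u},
\[
\int_0^T\|\theta\tilde f\|^2dt\le2\int_0^{T-h/2}\|\theta f\|^2dt+\frac{CJ^2}h,\qquad I(y)\le2I(\tilde y)+C\la^2hJ^2 .
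\]
Apply Lemma \ref{energy} to $\tilde y$ on $(t,T)$ and integrate over $t\in(T-h,T)$. Since there is no diffusion on this interval,
\[
h\|\tilde y_t(T)\|^2\le C\int_{T-h}^T\big(\cE_{\tilde y}+\|\theta\tilde f\|^2\big)dt .
\]
Now apply \eqref{carl1} to $\tilde y$. Its last term is at most $h\|\tilde y_t(T)\|^2+h^{-1}e^{C\la}D(y)^2$, and its boundary term is at most $e^{C\la}D(y)^2+C\la J^2$. For large $\la$, the term $C\int\cE_{\tilde y}$ is absorbed by $I(\tilde y)$. Since both $\la$ and $\la^2h$ are at most $1/h$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Put $F=\bb\cdot\pa z+b_3z$ and $\sigma=b_4z+g$. Sobolev's inequality, applied to $\theta z$, gives $\|\theta F\|^2\le C\cE_z$.

\step1 We decompose the solution. Let $\tau_k=2^{-k}/\la$ and $t_k=T-\tau_k$ for $k\ge0$, and let $t_{-1}=0$. The operators
\[
\Pi_0=\E(\cdot\,|\cF_{t_0}),\qquad\Pi_k=\E(\cdot\,|\cF_{t_k})-\E(\cdot\,|\cF_{t_{k-1}})\quad(k\ge1)
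\]
are mutually orthogonal projections of $L^2(\Omega)$, and they commute with deterministic linear operators. The process $z^k=\Pi_kz$ is adapted and solves \eqref{y} with
\[
f=F^k:=\Pi_kF,\qquad\varsigma=\mathbf 1_{(t_{k-1},t_k)}\sigma .
\]
For $k\ge1$, both $z^k$ and $F^k$ vanish on $(0,t_{k-1})$. Thus $z(t)=\sum_kz^k(t)$ and $F(t)=\sum_kF^k(t)$ are finite orthogonal sums for $t<T$. Moreover $\sum_kD(z^k)^2\le D^2$. Define
\[
X_k^2=\tau_k\int_{t_0}^T\cE_{z^k}dt,\qquad S_k^2=\tau_k\int_{t_{k-1}}^{t_k}(T-t)\|\sigma\|^2dt+\mathbf 1_{\{k=0\}}\tau_0\Big(\cE_z(0)+\int_0^{t_0}\cE_z\,dt\Big).
\]
Then $\tau_kI(z^k)\ge\la S_k^2+\la^\kappa X_k^2$. Apply Theorem \ref{block} to $z^k$ with $h=\tau_k$. The drift on $(0,t_0)$ occurs only for $k=0$; it contributes at most $CS_0^2$ and is absorbed. Since $\tau_k\le2(T-t)$ for $t\le t_{k+1}$, we get for large $\la$
\begin{equation}\label{key}
S_k^2+\la^\kappa X_k^2\le C\int_{t_0}^T(T-t)\|\theta F^k\|^2dt+C\Big(\int_{t_0}^T\|\theta F^k\|dt\Big)^2+e^{C\la}D(z^k)^2 .
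\end{equation}
Within $(t_0,T)$, the processes $z^k$ and $F^k$ are supported where $T-t\le2\tau_k$. By orthogonality, for $0\le\ep\le1$,
\begin{equation}\label{orth}
\sum_k\int_{t_0}^T(T-t)^{1-\ep}\|\theta F^k\|^2dt\le C\int_{t_0}^T(T-t)^{1-\ep}\cE_z\,dt\le C\sum_k\tau_k^{-\ep}X_k^2 .
\end{equation}

\step2 We sum over the scales. Let $\frac12\le\alpha<1$ and $\ep=2(1-\alpha)$, and set
\[
\Xi=\sum_k\tau_k^{-\ep}\big(S_k^2+\la^\kappa X_k^2\big).
\]
By \eqref{direct},
\begin{equation}\label{tail}
S_k^2+\la^\kappa X_k^2\le e^{C\la}\tau_k^2N_0^2\qquad(k\ge1),
\end{equation}
so $\Xi<\infty$. Since $\int_0^{2\tau_k}s^{\ep-1}ds\le2\tau_k^\ep/\ep$, the Cauchy--Schwarz inequality bounds the first two terms on the right of \eqref{key} by
\[
\frac{C\tau_k^\ep}\ep\int_{t_0}^T(T-t)^{1-\ep}\|\theta F^k\|^2dt .
\]
Let $0<\delta\le\tau_0$. Use \eqref{key} and \eqref{orth} for the indices with $\tau_k\ge\delta$, and \eqref{tail} for the others. This gives
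\[
\Xi\le\frac C{\ep\la^\kappa}\,\Xi+e^{C\la}\big(\delta^{-\ep}D^2+\delta^{2-\ep}N_0^2\big).
\]
Take $\la=C_1\ep^{-1/\kappa}$, with $C_1$ so large that the first term is absorbed. Then take $\delta=\tau_0D/(C_0N_0)$, or let $\delta\to0$ if $D=0$. We obtain $\Xi\le e^{C\la}D^{2\alpha}N_0^{2-2\alpha}$.

By the definition of $S_k$ and the second inequality in \eqref{orth},
\[
\cE_z(0)+\int_0^T(T-t)^{2-\ep}\big(\|\sigma\|^2+\|z\|^2\big)dt\le C\la\,\Xi .
\]
As $g=\sigma-b_4z$, this proves \eqref{holder} for $\alpha\ge\frac12$. For $\alpha<\frac12$, use H\"older's inequality $N_\alpha\le N_{1/2}^{2\alpha}N_0^{1-2\alpha}$. The bound for $\varpi(\delta)$ follows from $N_1\le CN_\alpha$ with $1-\alpha=|\log\delta|^{-\kappa/(1+\kappa)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
We keep the notation above and improve the bound for the second term in \eqref{key}. Suppose first that $p_0>n$. Put $\cB_0=0$ and $\cB_jy=\E(\bb\,|\cF_{t_{j-1}})\cdot\pa y$ for $j\ge1$. The coefficients of $\cB_j$ are $\cF_{t_{j-1}}$-measurable, so $\cB_jz^j$ lies in the range of $\Pi_j$. Therefore
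\[
F^k=\cB_kz^k+\Pi_kR,\qquad R=\sum_jR^j,\qquad R^j=\bb\cdot\pa z^j+b_3z^j-\cB_jz^j .
\]
For $j\ge1$ we have $z^j(t_{j-1})=0$, and hence $\int_{t_0}^T\|\theta z^j\|^2dt\le C\tau_j^2\int_{t_0}^T\cE_{z^j}dt$. The Gagliardo--Nirenberg inequality gives
\[
|b_3w|_{L^2}\le C|w|_{L^2}^{1-n/p_0}|\nabla w|_{L^2}^{n/p_0},\qquad w\in H^1_0(G).
\]
Apply this with $w=\theta z^j$, and use Condition \ref{c2} and the Cauchy--Schwarz inequality in $t$. We get
\[
\int_{t_0}^T\|\theta R^j\|dt\le Cr_jX_j,\qquad r_0=1,\quad r_j=\eta(\tau_{j-1})+\tau_j^{1-n/p_0}\quad(j\ge1).
\]
If instead $b_3$ is deterministic, we include the term $b_3y$ in $\cB_jy$, and the same bound holds with $r_j=\eta(\tau_{j-1})$ for $j\ge1$. In both cases $\sum r_j^2\le C$ uniformly in large $\la$, since $\eta$ is nondecreasing.

Clearly $\int_{t_0}^T\|\theta\cB_kz^k\|dt\le CX_k$. By Minkowski's inequality and orthogonality,
\[
\Big(\sum_k\Big(\int_{t_0}^T\|\theta\Pi_kR\|dt\Big)^2\Big)^{1/2}\le\int_{t_0}^T\|\theta R\|dt\le C\sum_jr_jX_j\le C\Big(\sum_jX_j^2\Big)^{1/2}.
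\]
Summing \eqref{key} and using \eqref{orth} with $\ep=0$, we conclude that
\[
\sum_k\big(S_k^2+\la^\kappa X_k^2\big)\le C\sum_kX_k^2+e^{C\la}D^2 .
\]
The sums are finite by \eqref{tail}. For a fixed large $\la$ the first term on the right is absorbed, and \eqref{lip} follows as at the end of the preceding proof.
\end{proof}

\section{Proof of the optimality result}

The auxiliary notation of this section is independent of that in Sections 3 and 4. Let $\mathbb B_R=\{|x|<R\}$. After a translation, fix a rational $r\in(0,T/2)$ with $\overline{\mathbb B}_{10r}\subset G$. Let $U(t)=\sin(t\sqrt{-\Delta})/\sqrt{-\Delta}$ on $\R^n$. All sources will be supported in $[T-2r,T]\times\mathbb B_{8r}$. The waves they generate in $\R^n$ stay in $\mathbb B_{10r}$, and so solve the Dirichlet problem in $G$ with zero flux.

We first reduce the construction to one with instantaneous random impulses. A {\it scheme} consists of:
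\begin{itemize}
\item times $T-2r=s_1<s_2<\dots<s_K<s_{K+1}=T$ with $s_2\ge T-r$, and independent symmetric signs $\xi_1,\dots,\xi_K$;
\item profiles $\phi_k\in C_0^\infty(\mathbb B_{8r})$, where $\phi_k$ depends only on $\xi_1,\dots,\xi_{k-1}$;
\item a force $F\in C_0^\infty\big(\bigcup_k(s_k,s_{k+1})\times\mathbb B_{8r}\big)$, which on $(s_k,s_{k+1})$ depends only on $\xi_1,\dots,\xi_k$.
\end{itemize}
Its wave is
\[
Z(t)=\sum_{s_k\le t}\xi_kU(t-s_k)\phi_k+\int_0^tU(t-s)F(s)\,ds .
\]
We call the scheme {\it $\eta$-admissible} if, for every choice of the signs,
\begin{equation}\label{adm}
\pa Z\ne0\quad\text{and}\quad2|F|\le\eta(T-t)|\pa Z|\qquad\text{on }\supp F .
\end{equation}

\begin{lemma}\label{scheme}
Suppose that for each large integer $m$ an $\eta$-admissible scheme with wave $Z_m$ is given. Then there are one adapted $\bb$ with $|\bb(t)|\le\eta(T-t)$, and sources $g_m$, such that the solutions $z_m$ of \eqref{eq} with zero initial data vanish outside $\mathbb B_{10r}$ and
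\[
|z_m(T)|_{L^2(\Omega;H^s)}\le|Z_m(T)|_{L^2(\Omega;H^s)}+e^{-2m}\quad(0\le s\le m),\qquad\int_0^T\|g_m\|^2dt=\sum_k\|\phi_k\|^2 .
\]
Here $\phi_k$ are the profiles of the $m$-th scheme. On $(0,T-r)$ one has $g_m=h_m\phi_1$, with $\E\int_0^{T-r}h_m^2dt=1$.
\end{lemma}

\begin{proof}
Fix $m$ and a small $\ell>0$, and realize the signs as $\xi_k=\operatorname{sign}(B(s_k+\ell)-B(s_k))$. The martingale $\mu_k(t)=\E(\xi_k|\cF_t)$ is bounded by $1$. It equals $\int_0^th^kdB$, where $h^k$ is supported in $(s_k,s_k+\ell)$, depends only on the increments of $B$ there, and satisfies $\E\int(h^k)^2dt=1$. Put $g=\sum_kh^k\phi_k$. For small $\ell$ the force $F$ vanishes on these intervals, so it is adapted. The solution of $dz_t-\Delta z\,dt=F\,dt+g\,dB$ with zero initial data is
\[
z(t)=\sum_k\int_0^t\mu_k(s)U'(t-s)\phi_k\,ds+\int_0^tU(t-s)F(s)\,ds .
\]
For $t$ outside the intervals $[s_k,s_k+\ell]$ it follows that
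\[
z(t)-Z_m(t)=\sum_{s_k<t}\int_{s_k}^{s_k+\ell}(\mu_k(s)-\xi_k)U'(t-s)\phi_k\,ds .
\]
This difference and its time derivative are $O(\ell)$ in every $H^s$, uniformly in $\omega$. There are finitely many sign patterns and $\supp F$ is compact. So, for small $\ell$, we have $|z(T)-Z_m(T)|_{H^m}\le e^{-2m}$, and $|\pa z|\ge\frac12|\pa Z_m|>0$ on $\supp F$. Define $\bb^m=F\,\pa z/|\pa z|^2$ on $\supp F$, and $\bb^m=0$ elsewhere. Then $\bb^m$ is adapted, $F=\bb^m\cdot\pa z$, and $|\bb^m|\le\eta(T-t)$ by \eqref{adm}.

The events $\Omega_m=\{m\le B(T-2r)<m+1\}$ are disjoint, have positive probability, and are independent of the objects just constructed. Put $\bb=\sum_m\mathbf 1_{\Omega_m}\bb^m$, and let $(z_m,g_m)$ be the $m$-th pair $(z,g)$ multiplied by $P(\Omega_m)^{-1/2}\mathbf 1_{\Omega_m}$. This leaves all mean square norms unchanged.
\end{proof}

We also need the leading term of geometric optics.

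\begin{lemma}\label{wkb}
Let $a\in C_0^\infty(\R^n)$, let $\mathbf e$ be a unit vector, and let $u=U(t)(ae^{i\rho\mathbf e\cdot x})$. Put $a_\pm=\frac12a(x\pm t\mathbf e)e^{i\rho(\mathbf e\cdot x\pm t)}$. As $\rho\to\infty$, uniformly on $[0,T]\times\R^n$,
\[
u=o(1),\qquad u_t=a_++a_-+o(1),\qquad\nabla u=(a_+-a_-)\mathbf e+o(1).
\]
\end{lemma}

\begin{proof}
We have
\[
u=(2\pi)^{-n}\int\frac{\sin(t|\rho\mathbf e+\xi|)}{|\rho\mathbf e+\xi|}\,\hat a(\xi)\,e^{i(\rho\mathbf e+\xi)\cdot x}d\xi .
\]
Differentiate under the integral. Since $|\rho\mathbf e+\xi|-\rho\to\mathbf e\cdot\xi$ and $(\rho\mathbf e+\xi)/|\rho\mathbf e+\xi|\to\mathbf e$, dominated convergence gives the claims.
\end{proof}

In both constructions below the numbers $T-s_k$ are rational. The frequency $\rho$ is chosen after all other parameters of the scheme, from a sequence tending to infinity along which $\rho r$ and all $\rho\tau_k$ belong to $2\pi\Z$; the finitely many rational numbers $\tau_k$ are specified below. The symbol $o(1)$ refers to this limit. Fix a smooth $2\pi$-periodic function $\beta\ge0$ with mean $1$, supported in $[\pi/6,\pi/3]+2\pi\Z$. Then
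\begin{equation}\label{phase}
|\cos\rho(t-s_k)|\ge\tfrac12\quad\text{and}\quad|\sin\rho(t-s_k)|\ge\tfrac12\qquad\text{on the support of }\beta(\rho(T-t)).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t3}, part 1]
We launch a fixed wave and erase it with the help of an oscillating wave. The latter is then erased with the help of many late impulses.

\step1 At time $T-2r$ apply an impulse with sign $\xi'$ and a fixed nonzero profile $\phi\in C_0^\infty(\mathbb B_r)$. Let $v=U(t-T+2r)\phi$, which is supported in $\mathbb B_{3r}$. At time $T-r$ apply an impulse with sign $\xi''$ and profile $Aa(x)\cos\rho x_1$, where $a\in C_0^\infty(\mathbb B_{5r};[0,1])$ equals $1$ on $\mathbb B_{4r}$. Let $u=U(t-T+r)(Aa\cos\rho x_1)$, which is supported in $\mathbb B_{6r}$.

Take a smooth $\chi_0(t)$ equal to $1$ for $t\le T-3r/4$ and to $0$ for $t\ge T-r/2$. Apply the force
\[
\xi'\beta(\rho(T-t))f,\qquad f=2\chi_0'v_t+\chi_0''v .
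\]
It changes $\xi'v$ into $\xi'(\chi_0v+w)$, where $w=\int_0^tU(t-s)[\beta(\rho(T-s))-1]f(s)\,ds$. Since $\beta-1$ has a bounded primitive, one integration by parts shows that $w$ and $w_t$ are $O(1/\rho)$ in every $H^s$. On the support of this force, Lemma \ref{wkb} and \eqref{phase} give $|\pa u|\ge A/2-o(1)$, while the force and $\pa(\chi_0v+w)$ are bounded independently of $A$ and $\rho$. Hence we can fix $A$, independently of $m$, so that \eqref{adm} holds there for large $\rho$.

\step2 Let $\tau_k=4^{-k}$ and $\eta_k=\eta(\tau_{k+1})$, and let $m$ be so large that $\tau_m<r/2$. By hypothesis $\sum\eta_k^2=\infty$, so there is $N$ with $S:=\sum_{k=m}^N\eta_k^2\ge m$. Put $I_k=(T-\tau_k,T-\tau_{k+1})$ for $m\le k\le N$. Choose a smooth $\chi(t)$ decreasing from $1$ to $0$, with $\chi'$ compactly supported in $\bigcup I_k$, which drops by $\eta_k^2/S$ on $I_k$ and satisfies $|\chi'|\le C\eta_k^2/(S\tau_k)$ there. Apply the force $F=\xi''(2\chi'u_t+\chi''u)$, which changes $\xi''u$ into $\xi''\chi u$. Since $u=o(1)$, for large $\rho$ we have on $I_k$
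\[
|F|\le C_2\frac{\eta_k^2}{S\tau_k},\qquad|(\chi u)_t|+|w_t|\le A+1,
\]
with $C_2$ independent of $m$.

Fix $\zeta\in C_0^\infty(\mathbb B_{8r})$ equal to $1$ on $\mathbb B_{7r}$. At time $T-\tau_k$, $m\le k\le N$, apply an impulse with sign $\xi_k$ and profile $A_k\zeta$, where
\[
A_k=\sum_{j=m}^{k-1}A_j+d_k,\qquad d_k=A+1+\frac{2C_2\eta_k}{S\tau_k}.
\]
By finite propagation speed, $U(t)\zeta=t$ on $\mathbb B_{6r}$ for $0\le t\le r$. Thus on $I_k\times\mathbb B_{6r}$
\[
|Z_t|\ge A_k-\sum_{j<k}A_j-(A+1)=\frac{2C_2\eta_k}{S\tau_k},
\]
which gives \eqref{adm}.

\step3 We have $Z(T)=\xi'w(T)+\sum_k\xi_kA_kU(\tau_k)\zeta$ and $|U(\tau)\zeta|_{H^s}\le\tau|\zeta|_{H^s}$. Induction gives $A_k\le\sum_{j\le k}2^{k-j}d_j$, so $\tau_kA_k\le\sum_{j\le k}2^{j-k}\tau_jd_j$. By the independence of the signs and Young's inequality for convolutions,
\[
\E|Z(T)|_{H^s}^2\le C_s\Big(\rho^{-2}+\sum_{k=m}^N\tau_k^2d_k^2\Big)\le C_s\big(\rho^{-2}+\tau_m^2+S^{-1}\big).
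\]
Take $\rho\ge m$. The right side then tends to $0$ as $m\to\infty$, and Lemma \ref{scheme} gives the assertion with $t_*=T-r$.
\end{proof}

For part 2 the late impulses must be erased as well. We make them resonant, so that at time $T$ they leave only a derivative of their amplitude in the direction of propagation. When $n\ge2$ we can take this direction almost tangent to the spheres across which the amplitude decays. Tangential oscillation is also what saturates Carleman estimates in the deterministic examples of Meshkov \cite{M} and of Duyckaerts, Zhang and Zuazua \cite{DZZ}, although the construction here is different.

\begin{proof}[Proof of Theorem \ref{t3}, part 2]
Here $\eta\equiv1$. Let $m$ be large. Constants are independent of $m$.

\step1 We define the profiles. Let $W(x)=\exp(-m\vartheta(|x|^2))$, where $\vartheta$ is a fixed smooth function with values in $[0,2]$, equal to $0$ on $[0,9r^2]$ and to $2$ on $[16r^2,\infty)$. Thus $W\ge e^{-2m}$, with equality outside $\mathbb B_{4r}$, and $W=1$ on $\mathbb B_{3r}$. Fix $\zeta,\tilde\zeta\in C_0^\infty((-1,1)^n;[0,1])$ with $\sum_{p\in\Z^n}\zeta(\cdot-p)=1$ and $\tilde\zeta=1$ on $\supp\zeta$.

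Divide the points $p\in\Z^n$ with $|p|\le5r\sqrt m$ into $q=2^n$ classes $\cP_1,\dots,\cP_q$ according to their residues modulo $2$. Put
\[
a_p=W\,\tilde\zeta(\sqrt m\,x-p),\qquad\zeta_l=\sum_{p\in\cP_l}\zeta(\sqrt m\,x-p),\qquad\zeta_*=\sum_{l=1}^q\zeta_l .
\]
These functions are supported in $\mathbb B_{6r}$. Within one class the $a_p$ have disjoint supports. Also $0\le\zeta_*\le1$, and $\zeta_*=1$ on $\mathbb B_{4r}$.

If $n\ge2$, let $\mathbf e_p$ be a unit vector orthogonal to $p$; then $|\mathbf e_p\cdot x|\le\sqrt{n/m}$ on $\supp a_p$. If $n=1$, let $\mathbf e_p=1$. In both cases
\begin{equation}\label{tang}
|\mathbf e_p\cdot\nabla a_p|\le Cm^{\kappa/2}W .
\end{equation}
For $1\le l\le q$ define, with sums over $p\in\cP_l$,
\begin{gather*}
\Phi_l=\sum a_p\cos(\rho\mathbf e_p\cdot x),\qquad R_l=\sum(\mathbf e_p\cdot\nabla a_p)\cos(\rho\mathbf e_p\cdot x)\,\mathbf e_p,\\
H_l=\sum(\mathbf e_p\cdot\nabla a_p)\sin(\rho\mathbf e_p\cdot x).
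\end{gather*}
Fix also a unit vector $\mathbf e$ and a nonzero $a\in C_0^\infty(\mathbb B_r;[0,1])$. With $a^\flat=\frac12[a(x+2r\mathbf e)-a(x-2r\mathbf e)]$, which is supported in $\mathbb B_{3r}$, put
\[
\Phi_0=a\cos(\rho\mathbf e\cdot x),\qquad R_0=a^\flat\cos(\rho\mathbf e\cdot x)\,\mathbf e,\qquad H_0=a^\flat\sin(\rho\mathbf e\cdot x).
\]
For $y=(y^0,\dots,y^q)\in\R^{1+q}$ write $R[y]=\sum_ly^lR_l$ and $H[y]=\sum_ly^lH_l$. By \eqref{tang},
\begin{equation}\label{RH}
|R[y]|+|H[y]|\le\Lambda|y|W,\qquad\Lambda=C_3m^{\kappa/2}\ge1 .
\end{equation}

Lemma \ref{wkb} gives $\nabla U(2r)\Phi_0=R_0+o(1)$, and $|\pa U(t)\Phi_0|\le2$ for large $\rho$. The derivatives of order at most two of all the amplitudes are $O(m^C)$. So Lemma \ref{wkb} and Taylor's formula give, for $1\le l\le q$ and $0\le t\le r$,
\begin{align}
\pa U(t)\Phi_l&=\sum_{p\in\cP_l}a_p\big(\cos\rho t\cos(\rho\mathbf e_p\cdot x),\,-\sin\rho t\sin(\rho\mathbf e_p\cdot x)\,\mathbf e_p\big)+O(m^Ct)+o(1),\label{w1}\\
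\nabla U(t)\Phi_l&=tR_l+O(m^Ct^2)+o(1)\qquad\text{if }\rho t\in2\pi\Z,\label{w2}\\
\pa U(t)(\zeta_lH[y])&=\zeta_l\big(\cos(\rho t)H[y],\,\sin(\rho t)R[y]\big)+|y|\big(O(m^Ct)+o(1)\big).\label{w3}
\end{align}

\step2 We define the scheme. With a large constant $C_4\ge q$, to be fixed in Step 3, put
\[
\ep=\frac1{C_4\Lambda},\qquad\gamma=q\ep^2,\qquad N=\Big\lceil\frac{8m}\gamma\Big\rceil,\qquad\tau_k=64^{-m-k}\quad(1\le k\le qN+1).
\]
Number the signs $\xi_0,\dots,\xi_{qN}$, and define vectors in $\R^{1+q}$ by
\begin{equation}\label{rec}
y_0=(\xi_0,0,\dots,0),\qquad y_{j+1}=(1-\gamma)y_j+\ep|y_j|\,(0,\xi_{qj+1},\dots,\xi_{qj+q}).
\end{equation}
Since $\gamma$ is small for large $m$,
\begin{equation}\label{decay}
|y_{j+1}|\ge\tfrac12|y_j|,\qquad\E|y_j|^2=(1-\gamma+\gamma^2)^j\le e^{-\gamma j/2}.
\end{equation}

At time $T-2r$ apply an impulse with sign $\xi_0$ and profile $\Phi_0$. Now let $k=qj+l$, with $0\le j<N$ and $1\le l\le q$. At time $T-\tau_k$ apply an impulse with sign $\xi_k$ and profile $A_k\Phi_l$, where $A_k=\ep|y_j|/\tau_k$. On $I_k=(T-\tau_k,T-\tau_{k+1})$ apply the force
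\[
F=-\gamma\,\beta_k(t)\,\zeta_lH[y_j].
\]
Here $\beta_k$ is the constant multiple of $\beta(\rho(T-t))$ for which $\int_{I_k}\beta_k(t)\sin\rho(T-t)\,dt=1$. Then $0\le\beta_k\le C/\tau_k$ and $\int_{I_k}\beta_k\le2$.

\step3 We check admissibility. By \eqref{decay}, $A_{k+1}\ge32A_k$, so $\sum_{i<k}A_i\le A_k/31$. Since $\tau_1\le e^{-4m}$ and $W\ge e^{-2m}$, for large $m$ and $\rho$ we have $A_kW\ge100$, and the errors $O(m^Ct)+o(1)$ in \eqref{w1} and \eqref{w3} are at most $W/100$ for $t\le\tau_1$.

Let $(t,x)\in\supp F$ with $t\in I_k$, $k=qj+l$. Exactly one $a_p$ with $p\in\cP_l$ is nonzero at $x$, and it equals $W(x)$. The contributions to $\pa Z(t,x)$ are as follows.
\begin{itemize}
\item By \eqref{w1} and \eqref{phase}, the $k$-th impulse contributes a vector of length at least $0.49A_kW$.
\item By \eqref{w1}, the impulses with $1\le i<k$ contribute at most $2W\sum_{i<k}A_i\le\frac2{31}A_kW$.
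\item The initial impulse contributes at most $2\le A_kW/50$.
\item By \eqref{w3} and \eqref{RH}, the force on $I_i$, $i\le k$, contributes at most $4(\gamma\Lambda/\ep)\tau_iA_iW$. As $\gamma\Lambda/\ep=q/C_4\le1$, these terms add up to at most $8\tau_1A_kW$.
\end{itemize}
Hence $|\pa Z|\ge A_kW/4$. On the other hand,
\[
|F|\le C\gamma\Lambda|y_j|W/\tau_k=C(q/C_4)A_kW .
\]
So \eqref{adm} holds once $C_4$ is fixed large enough.

\step4 We estimate the terminal displacement. By \eqref{w2}, \eqref{w3} and \eqref{rec}, the impulses and forces with $qj<k\le q(j+1)$ contribute to $\nabla Z(T)$ the amount
\[
\ep|y_j|\sum_{l=1}^q\xi_{qj+l}R_l-\gamma\zeta_*R[y_j]=R[y_{j+1}]-R[y_j]+\gamma(1-\zeta_*)R[y_j],
\]
up to an error $O(m^C\tau_1|y_j|)+o(1)$. The initial impulse contributes $R[y_0]+o(1)$. The sum telescopes, and $W=e^{-2m}$ wherever $\zeta_*\ne1$. Therefore
\[
\sup_x|\nabla Z(T)|\le m^C\Big(|y_N|+e^{-2m}\sum_{j<N}|y_j|\Big)+o(1).
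\]
By \eqref{decay}, $(\E|y_N|^2)^{1/2}\le e^{-2m}$ and $\sum_j(\E|y_j|^2)^{1/2}\le C/\gamma\le m^C$. So for large $\rho$ we have $\|\nabla Z(T)\|\le m^Ce^{-2m}$. For large $\rho$ we also have $|\Phi_0|_{L^2}\ge c$. Since $N\le Cm^{1+\kappa}$, the squared norms of all the profiles add up to at most
\[
C+C\sum_{k\le qN}\tau_k^{-2}\le\exp(Cm^{1+\kappa}).
\]

Lemma \ref{scheme} now provides one coefficient $\bb$ with $|\bb|\le1$ and, for every large $m$, a solution of \eqref{eq} with
\[
N_1\ge c,\qquad D\le e^{-m},\qquad N_0\le\exp(Cm^{1+\kappa}).
\]
Given a small $\delta$, take $m=\lfloor c'|\log\delta|^{1/(1+\kappa)}\rfloor$ and multiply the $m$-th solution by $\delta e^m$. If $c'>0$ is small enough, the new solution has $N_0\le1$, $D\le\delta$ and $N_1\ge c\delta e^m$. This is the required lower bound for $\varpi(\delta)$.
\end{proof}

\end{document}
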